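\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\p[1]{\langle#1\rangle}
\newcommand\vc[1]{\overline{#1}}
\newcommand\bez{\smallsetminus}
\newcommand\sset{\subseteq}
\newcommand\code[1]{\ulcorner#1\urcorner}
\newcommand\REP{\mathit{REP}_{\mathrm{PRF}}}
\newcommand\EC{\mathit{EC}}
\newcommand\CL{\mathit{CL}}
\newcommand\INF{\mathit{INF}}
\newcommand\sR{\mathsf R}
\newcommand\sQ{\mathsf Q}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\lh{lh}
\DeclareMathOperator\acl{acl}
\DeclareMathOperator\dcl{dcl}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Cl}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Interpretations in existential theories:\\ stability versus arithmetic}
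\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what can be interpreted in a consistent existential theory, such as the theory $\REP$ that expresses
representability of partial recursive functions. Our main result is a dichotomy: a countable theory so interpretable
has a stable completion, or else its models uniformly interpret all directed graphs. It rests on a quantifier
elimination theorem for interpretations: a theory in a finite language that is interpretable in a quantifier-free
theory has a quantifier-free interpretation in the same theory. We deduce that an $\omega$-categorical theory in a
finite language is interpretable in a consistent existential theory only if it is interpretable in a pure infinite
set. We also show that $\REP$ does not interpret closed combinatory logic. These results answer two questions of
Je\v r\'abek.
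\end{abstract}

\section{Introduction}

The strength of a weak theory is measured by what it interprets. For Robinson's theory~$\sR$~\cite{tmr}, the answer is
known: by a theorem of Visser~\cite{vis}, $\sR$ interprets an r.e.\ theory in a finite language iff each finite part of
that theory has a finite model. In particular, $\sR$ interprets many theories that are decidable but unstable, such as
those of the random graph and of pseudofinite fields.

Less than $\sR$ is needed for the first incompleteness theorem. It is enough to represent all partial recursive
functions, which amounts to interpreting a quantifier-free theory~$\REP$. Je\v r\'abek~\cite{jer} proved that no
consistent existential theory, and in particular not $\REP$, interprets~$\sR$. He extends the interpreting theory by the
theory $\EC_L$ of existentially closed structures, and uses the tameness of the latter. He also shows that this method
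loses nothing if the interpreted theory has $\exists\forall$ axioms and we may choose the existential theory freely.
Outside this setting, little was known. Since $\EC_L$ itself may interpret the random graph, the method does not settle
even the first of the following two problems \cite[Questions 4.8 and~4.7]{jer}.
\begin{Que}\label{q:rg}
Does some consistent existential theory interpret the theory of the random graph?
\end{Que}
\begin{Que}\label{q:top}
Does $\REP$ interpret all consistent r.e.\ existential theories?
\end{Que}

Both answers are negative. The first is an instance of a general principle: below existential theories, instability
cannot be enforced without bringing in arithmetic. Our main result (Theorem~\ref{thm:main}) says that if a countable
theory~$T$ is interpretable in a consistent existential theory, then
\begin{itemize}
\item $T$ has a stable completion, or
\item every directed graph is interpretable in a model of~$T$, by a fixed translation with parameters.
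\end{itemize}
In the second case, $T$ weakly interprets Robinson's arithmetic~$\sQ$, and it is hereditarily undecidable. Hence if $T$
is decidable, it has a stable completion, and if it is complete, it is stable. There is no restriction on the quantifier
complexity of $T$ or of the interpretation.

The first step is to replace existential closure by a finitary construction that can be carried out \emph{inside} any
structure. For a given formula, each structure has an extension, uniformly interpretable in it without quantifiers, on
which that formula becomes a quantifier-free condition on the original structure. It follows that interpretations of
finite languages in quantifier-free theories can be made quantifier-free (Theorem~\ref{thm:qf}). The closest earlier
result is \cite[Theorem~4.5]{jer}, which is confined to $\exists\forall$ theories, and changes the interpreting theory.
Our construction adapts the computation of resultants in~\cite[\S3]{jer}. The idea of approximating saturation by
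finitely many rounds of free amalgamation comes from Rossman's work on homomorphism preservation~\cite{ross}.

The second step turns one unstable formula into an interpretation of all graphs. Coding arguments of this kind go back
to Baldwin and Shelah~\cite{bs}, and were developed for hereditary classes by Braunfeld and Laskowski~\cite{bl} and by
Dreier, M\"ahlmann, and Toru\'nczyk~\cite{dmt}. There, one may colour the intended elements, or delete the others. We can
do neither: an interpreted structure is full of unintended tuples, which may imitate the intended ones. An extremal
argument will show that any tuple passing certain tests carries a well-defined value, which can be decoded by majority.

Together with theorems of Lachlan and Hrushovski, this gives an exact description of the $\omega$-categorical
theories, and of the quasi-finitely axiomatized theories, that are interpretable in consistent existential theories.
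They are just those interpretable in the theory of infinite sets (Theorem~\ref{thm:inf}).

Finally, quantifier-free interpretations in~$\REP$ can be viewed as algorithms that make a bounded number of queries per
operation. We prove a lower bound for such algorithms, showing that closed combinatory logic lies strictly between
$\REP$ and~$\sR$ (Theorem~\ref{thm:cl}). This answers Question~\ref{q:top}.

\section{Preliminaries}

\subsection{Theories and interpretations}

Structures are nonempty unless stated otherwise. Quantifier-free formulas are called \emph{open}. A theory is
\emph{existential} (\emph{quantifier-free}) if it is axiomatized by existential (open) sentences; any extension of a
model of such a theory is again a model. By adding constants, a consistent existential theory extends to a consistent
quantifier-free theory that proves $c\ne d$ for two constants $c,d$.

Interpretations are understood as in~\cite[\S2.1]{jer}. They may have finitely many pieces of any finite dimensions
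(including~$0$), a non-absolute equality, and parameters subject to a provably satisfiable condition. We write $M^I$
for the structure defined in~$M$ by a translation~$I$, and $\varphi^I$ for the translation of a formula, including the
domain conditions on its free variables. If there are several pieces, $\varphi^I$ is a finite family of formulas, one for
each assignment of pieces to the free variables. A translation is \emph{quantifier-free} if it has no parameters, its
domain, equality, and relations are open, and its functions are given by terms, with a finite case distinction by open
formulas. Such translations are closed under composition, and they preserve open and existential formulas. Over a theory
proving $c\ne d$, the pieces can be merged into one by tagging and padding tuples with $c$ and~$d$; this introduces no
quantifiers. A \emph{weak interpretation} in~$T$ is an interpretation in a consistent extension of~$T$ in the same
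language.

A theory is \emph{locally finitely satisfiable} if each of its finite subsets has a finite model. This holds for
consistent existential theories, hence for all theories interpretable in them.

The theory $\REP$ has a constant $\underline n$ for each $n\in\omega$, and a symbol $\underline F$ for each partial
recursive function~$F$. Its axioms are $\underline n\ne\underline m$ for $n\ne m$, and
$\underline F(\underline{n_1},\dots,\underline{n_k})=\underline m$ whenever $F(\vc n)=m$. The complete theory of
infinite sets in the empty language is denoted~$\INF$.

\subsection{Model theory}

A formula $\varphi(\vc x,\vc y)$ has the \emph{order property} in a structure if it has ladders of every finite
length~$n$, that is, tuples $\vc a_i,\vc b_i$ ($i<n$) such that $\varphi(\vc a_i,\vc b_j)$ holds iff $i\le j$. A complete
theory is \emph{stable} if no formula has the order property in its models.

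The remaining material is only needed from Section~\ref{sec:inf} on. The \emph{infinity scheme} for a formula
$E(\vc x,\vc y,\vc z)$ is the set of sentences saying that for each $\vc z$, $E(\cdot,\cdot,\vc z)$ is a partial
equivalence relation that is empty or has infinitely many classes. A theory in a finite language is \emph{quasi-finitely
axiomatized} if it is axiomatized by one sentence and finitely many infinity schemes.

\begin{Fact}[\cite{wink}, {\cite[Theorem 3.7, Lemma A.2]{jer}}, {\cite[\S3.4]{kr}}]\label{f:ec}
For any language~$L$, the existentially closed $L$-structures are the models of a theory $\EC_L$ with quantifier
elimination, and every $L$-structure embeds in one. In these structures, $\acl(A)$ is the substructure generated by~$A$.
Moreover, $\EC_L$ weakly eliminates imaginaries: for every imaginary~$e$, there is a real tuple $\vc b\in\acl^{\rm eq}(e)$
such that $e\in\dcl^{\rm eq}(\vc b)$.
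\end{Fact}

\begin{Fact}\label{f:cat}
Let $T$ be a complete $\omega$-categorical theory in a finite language.
\begin{enumerate}
\item \textup{(Lachlan~\cite{lach})} If $T$ is stable but not $\omega$-stable, its countable model interprets a
pseudoplane. In particular, it interprets a graph in which all degrees are infinite, and any two distinct vertices have
finitely many common neighbours.
\item \textup{(Hrushovski~\cite{hru}; see also \cite[Chapter~4]{ch})} If $T$ is $\omega$-stable, it is quasi-finitely
axiomatized.
\end{enumerate}
\end{Fact}

\section{Quantifier elimination for interpretations}

Let $L$ be a finite language with a distinguished constant~$c$. A nonempty tuple in an $L$-structure is \emph{blank} if
it satisfies no relation of~$L$, and every function of the right arity maps it to~$c$. Everything up to
Corollary~\ref{cor:copy} applies to relational languages as well, ignoring the references to~$c$.

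\begin{Def}
An \emph{$s$-pattern} is an $L$-structure $P$ with domain $\{0,\dots,n-1\}$, $n\le s$, together with a number $k\le n$.
Let $M$ be an $L$-structure, and $X$ a set of \emph{labels}. For each $s$-pattern~$P$, injective tuple $\vc z\in M^k$, and
$\xi\in X$, we have a \emph{petal}
\[Q(P,\vc z,\xi)=\{\p{P,\vc z,\xi,v}:k\le v<n\}\]
with \emph{base}~$\vc z$. We identify the first $k$ elements of~$P$ with the base, and the others with the petal.

The structure $M[s,X]$ is the extension of~$M$ by all petals, where a tuple that meets a petal and is included in the
union of that petal and its base behaves as in the pattern, and all other tuples not included in~$M$ are blank.
\end{Def}

The new elements are not provided with witnesses for existential formulas, so $M[s,X]$ is far from existentially closed.
Nevertheless, any witnesses that do exist can be found close at hand.

\begin{Lem}\label{lem:copy}
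Let $\theta(\vc x,\vc y)$ be open, let $\Theta$ consist of $c$, the variables $\vc x,\vc y$, and all subterms of~$\theta$,
and let $s\ge|\Theta|$. Assume $N=M[s,X]\vDash\theta(\vc a,\vc b)$. Let $A$ be the union of $\{c\}$, $\vc a$, the petals that
meet~$\vc a$, and their bases. Let $A^*$ be the set of values of terms of depth at most~$s$ in elements of $A\cap M$.

Then there are an $s$-pattern $P$ and a tuple $\vc z$ in~$A^*$ with the following property. If $\xi\in X$ is not the label
of a petal meeting~$\vc a$, then $N\vDash\theta(\vc a,\vc b')$ for some $\vc b'$ such that for each~$i$, either
$b'_i=b_i\in A\cup A^*$, or $b'_i\in Q(P,\vc z,\xi)$.
\end{Lem}
\begin{proof}
Put $C=\{t(\vc a,\vc b):t\in\Theta\}$. Each term $F(\vc t)\in\Theta$, including constants, yields a true \emph{equation}
$F(\vc u)=u$ between elements of~$C$. Let $\Xi$ be the least subset of~$C$ that includes $C\cap A$, and contains the value
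of an equation whenever it contains its arguments. If a tuple meets a petal, any function maps it into that petal, into
its base, or to~$c$. Since $|C|\le s$, it follows that $\Xi\sset A\cup A^*$.

Let $\vc z$ enumerate $\Xi\cap M$, and put $W=C\bez\Xi$. Note that $W\cap A=\varnothing$. Let $P$ be a pattern on
$\vc z\cup W$ with base $\vc z$ that has the same relations as~$N$, and the same function values whenever these lie in
$\vc z\cup W$. The petal $Q=Q(P,\vc z,\xi)$ is disjoint from~$\Xi$. Thus, we have an injection $h\colon C\to N$ which is the
identity on~$\Xi$, and maps $W$ onto~$Q$. We check that $h$ preserves all equations, and the truth values of all relations.
Consider a tuple of arguments $\vc u$ from~$C$.
\begin{itemize}
\item If $\vc u\sset\Xi$, then $h$ fixes $\vc u$, and the value of any equation with arguments~$\vc u$.
\item If $\vc u\sset\vc z\cup W$ meets~$W$, relations are preserved by the choice of~$P$. A function takes values in a petal
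included in~$A$ only on tuples included in~$A$. Hence the value of an equation with arguments~$\vc u$ lies in
$\vc z\cup W$, and the equation is preserved as well.
\item Otherwise, $\vc u$ meets both $W$ and a petal $Q'\sset A$. Then $\vc u$ is blank as it is not included in~$A$, and
$h(\vc u)$ is blank as it meets two petals. Moreover, $h(c)=c$.
\end{itemize}
By induction, $t(\vc a,h(\vc b))=h(t(\vc a,\vc b))$ for all $t\in\Theta$, and we can take $\vc b'=h(\vc b)$.
\end{proof}

\begin{Cor}\label{cor:copy}
Let $\theta$ and $s$ be as in Lemma~\ref{lem:copy}, and $|X|>\lh(\vc x)$.
\begin{enumerate}
\item If $X$ is finite, then $M\mapsto M[s,X]$ is given by a quantifier-free translation~$K$, and
$(\exists\vc y\,\theta)^K$ is logically equivalent to an open formula.
\item If $X$ is infinite, there is a number $n$ independent of~$M$ such that for each $\vc a\in M[s,X]$, the set of first
entries of solutions of $\theta(\vc a,\vc y)$ is infinite or has at most $n$ elements.
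\item If $M\sset M'$, $\vc a\in M[s,X]$, and $\theta(\vc a,\vc y)$ has a solution in $M'[s,X]$, then it has one in the
substructure $M[s,X]$.
\end{enumerate}
\end{Cor}
\begin{proof}
(i): We use one piece for~$M$, and a $k$-dimensional piece for each $P,\xi,v$. The cases in the definition are
distinguished by equalities between coordinates. By the lemma, if $\theta(\vc a,\vc y)$ has a solution, it has one whose
coordinates are terms of depth at most~$s$ in $c$ and the coordinates of~$\vc a$. This turns the quantifiers into a finite
disjunction.

(ii): Let $n$ bound $|A\cup A^*|$. A solution whose first entry is outside $A\cup A^*$ gives solutions with first entries
in $Q(P,\vc z,\xi)$ for almost all~$\xi$.

(iii): Apply the lemma in $M'[s,X]$, noting that $A\sset M[s,X]$ and $A^*\sset M$.
\end{proof}

\begin{Thm}\label{thm:qe}
Let $L$ be any language with a constant, and $\Phi$ a finite set of $L$-formulas. There is a quantifier-free translation
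$K$ of $L$ into~$L$ such that $M^K$ is an extension of~$M$ for every $L$-structure~$M$, and $\varphi^K$ is logically
equivalent to an open formula for every $\varphi\in\Phi$.
\end{Thm}
\begin{proof}
We may assume $L$ is finite, as we can make all new tuples blank with respect to the symbols we do not need. We proceed by
induction on the maximal quantifier rank in~$\Phi$; for rank~$0$, take the identity. Otherwise, the formulas in~$\Phi$ are
Boolean combinations of atomic formulas and finitely many formulas $\exists y\,\psi$ with $\psi$ of smaller rank. Let $K_1$
work for all these~$\psi$. Then the formulas $(\exists y\,\psi)^{K_1}$ are equivalent to existential formulas.
Corollary~\ref{cor:copy}~(i), for large enough $s$ and~$X$, gives $K_2$ that makes all of them open. Let $K$ be the
composite translation $M\mapsto(M^{K_2})^{K_1}$.
\end{proof}

\begin{Thm}\label{thm:qf}
Let $T$ be interpretable in a quantifier-free theory~$S$ whose language has a constant.
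\begin{enumerate}
\item For any finitely many formulas $\varphi$ in the language of~$T$, there is a parameter-free interpretation $J$ of $T$
in~$S$ such that the domain of~$J$ and all the $\varphi^J$ are equivalent to open formulas.
\item If the language of $T$ is finite, $J$ may in addition be taken quantifier-free.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $I$ interpret $T$ in~$S$. Apply Theorem~\ref{thm:qe} to the domain formulas of~$I$, the condition on its parameters,
the formulas $\varphi^I$, and in case~(ii), the translations of equality, relations, and graphs of functions. If
$M\vDash S$, then $M^K\vDash S$. Hence $M\mapsto(M^K)^I$ interprets $T$ in~$S$, and all the listed formulas become open.

By Herbrand's theorem, there are finitely many tuples of closed terms such that $S$ proves that one of them gives
admissible parameters. Using the first admissible one is a case distinction by open sentences, and proves~(i). Likewise,
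$S$ proves that each interpreted function is total, and its graph is open. Herbrand's theorem gives finitely many tuples of
terms one of which represents the value, and we again take the first that does.
\end{proof}

\section{The dichotomy}

We now fix attention on one unstable formula. We first use it to embed arbitrary ternary relations in interpreted
structures, in such a way that each element depends on boundedly many points. Then we show that any construction with
these properties interprets all graphs.

\begin{Def}
A \emph{frame} is a possibly empty structure $H=\p{V,E}$ with $E\sset V^3$; the elements of $V$ are its \emph{vertices}. A
\emph{frame functor} of width $D\ge1$ assigns to each frame~$H$ a set $F(H)$ with a ternary relation~$\rho$, and to each
embedding $f\colon H\to H'$ an embedding $\p{F(H),\rho}\to\p{F(H'),\rho}$, also denoted~$f$. It has to respect composition
and inclusions, and satisfy:
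\begin{enumerate}
\item Each $u\in F(H)$ has a \emph{support} $\supp(u)\sset V$ of size at most~$D$ such that for all $W\sset V$,
$u\in F(H{\restriction}W)$ iff $\supp(u)\sset W$.
\item There are elements $e^1_i,e^2_i,e^3_i\in F(H)$ for $i\in V$ such that $f(e^\nu_i)=e^\nu_{f(i)}$ for all
embeddings~$f$, and $\rho(e^1_i,e^2_j,e^3_k)$ holds iff $E(i,j,k)$.
\end{enumerate}
It follows that $f(u)$ depends only on $f{\restriction}\supp(u)$, that $\supp(f(u))=f(\supp(u))$, and that
$\supp(e^\nu_i)\sset\{i\}$.
\end{Def}

\begin{Lem}\label{lem:functor}
Let $S$ be a quantifier-free theory in a language $L$ with a constant~$c$. Let $J$ be a one-piece parameter-free
interpretation of $T$ in~$S$ whose domain is open, and let $\theta(\vc x,\vc y)=\varphi^J$ be open. Assume that $\varphi$
has the order property in $M^J$ for some $M\vDash S$.

Then there is a frame functor $F$ such that each $F(H)$ is the set of all values for $\vc y$ from the domain of~$J$ in some
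model of~$S$, and $\rho$ is defined there by the $J$-translation of a fixed formula, with parameters from the domain.
\end{Lem}
\begin{proof}
Let $\lambda>|L|+\aleph_0$ be a cardinal. By compactness and Ramsey's theorem, some $M\vDash S$ contains a tuple $\vc a$ and
an indiscernible sequence $\p{\vc d_i:i<\lambda+\lambda}$, all in the domain of~$J$, such that $\theta(\vc a,\vc d_i)$ holds
iff $i\ge\lambda$. Let $B$ be the substructure consisting of those values $t(\vc d_i)$ of terms that do not depend on~$i$.
Then $B\vDash S$. By indiscernibility, the substructures generated by the $\vc d_i$ are isomorphic over~$B$, and any two of
them intersect in~$B$. The substructure $A$ generated by $B$ and~$\vc a$ has size less than~$\lambda$. Hence we can pick
$\vc b_0$ from the first half of the sequence, and $\vc b_1$ from the second, so that the substructures $B_0,B_1$ they
generate satisfy
\[A\cap B_0=A\cap B_1=B,\qquad\neg\theta(\vc a,\vc b_0),\qquad\theta(\vc a,\vc b_1).\]

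A \emph{flower} is a union $Z$ of copies of~$B_0$ over~$B$, pairwise disjoint outside~$B$, in which all tuples not included
in a single copy are blank. The copies of $B_0\bez B$ are its \emph{leaves}, and $\vc b_Q$ is the copy of $\vc b_0$ belonging
to a leaf~$Q$. Let $q$ be larger than twice the number of subterms of~$\theta$, and put
\[\psi(\vc y_1,\dots,\vc y_{2q})=\exists\vc x\,\Bigl(\bigwedge_{i\le q}\theta(\vc x,\vc y_i)\land
\bigwedge_{i>q}\neg\theta(\vc x,\vc y_i)\Bigr).\]
On the domain of~$J$, this is the $J$-translation of a formula.

A \emph{candidate} consists of a structure~$C$, a flower $Z$ that is a substructure of~$C$, and distinct leaves
$Q_1,\dots,Q_{2q}$ of~$Z$; there may be other leaves too. It is \emph{successful} if
$C\vDash\psi(\vc b_{Q_1},\dots,\vc b_{Q_{2q}})$. An element $w\in C\bez Z$ \emph{touches} $Q_i$ if some non-blank tuple contains
both $w$ and an element of~$Q_i$. A three-element set of indices is \emph{covered} if a single element touches all three
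leaves.

\begin{Cl}
Successful candidates exist, and each of them covers some triple.
\end{Cl}
\begin{proof}
Take a flower with $2q$ leaves, and add a copy of $A$ over~$B$. For each~$i$, add new elements that complete $A\cup Q_i$ to a
copy of~$M$, with $B\cup Q_i$ in the role of $B_1$ if $i\le q$, and of $B_0$ otherwise. These copies of~$M$ intersect one
another in~$A$, and the flower in $B\cup Q_i$, so their structures are compatible. Making the remaining tuples blank, we
obtain a successful candidate.

Consider now a candidate that covers no triple, and any $\vc x\in C$. For each $w\in C$, at most two of the $Q_i$ contain~$w$
or are touched by~$w$. By induction, we assign to each subterm~$t$ of~$\theta$ either a \emph{fixed} value $w\in C$, or a
\emph{moving} value in $B_0\bez B$. Whenever we assign a fixed value, we discard the at most two indices just mentioned. For
each remaining~$i$, $t(\vc x,\vc b_{Q_i})$ will be the fixed value, or the copy in~$Q_i$ of the moving value.

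This is clear for variables. If all arguments of a function symbol are fixed, so is the result. If each is moving or a
fixed element of~$B$, we compute the result in~$B_0$. Otherwise, there is a moving argument, and a fixed one outside~$B$. For
each remaining~$i$, the tuple of arguments is then blank: either it has an entry in $C\bez Z$, which does not touch~$Q_i$, or
it lies in~$Z$ and meets two leaves. We assign the fixed value~$c$.

The same three cases show that each relation in~$\theta$ has the same truth value for all remaining~$i$. So does each
equality, as no fixed value lies in a remaining leaf. Fewer than $q$ indices were discarded, hence $\vc x$ does not
witness~$\psi$.
\end{proof}

Fix a successful candidate that covers as few triples as possible. After permuting the indices, and with them the
variables of~$\psi$, we may assume it covers $\{1,2,3\}$.

Given a frame $H=\p{V,E}$, let $Z(H)$ be the flower obtained from $Z$ by replacing $Q_1,Q_2,Q_3$ with leaves
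$Q_1^i,Q_2^i,Q_3^i$ for all $i\in V$. For each $\p{i,j,k}\in E$, add a new copy of $C\bez Z$ that forms a copy of~$C$ together
with $Q_1^i$, $Q_2^j$, $Q_3^k$, and $Z\bez(Q_1\cup Q_2\cup Q_3)$. Make all remaining tuples blank. The resulting structure
$M(H)$ extends~$B$, hence it is a model of~$S$. Embeddings of frames induce embeddings of these structures, and each element
of $M(H)$ is indexed by at most three vertices. Put
\[e^\nu_i=\vc b_{Q^i_\nu},\qquad
\rho(\vc y_1,\vc y_2,\vc y_3)=\psi(\vc y_1,\vc y_2,\vc y_3,\vc b_{Q_4},\dots,\vc b_{Q_{2q}}).\]
If $E(i,j,k)$, then $\rho(e^1_i,e^2_j,e^3_k)$, because $\psi$ is existential. If not, consider the candidate given by $M(H)$,
$Z(H)$, and $Q_1^i,Q_2^j,Q_3^k,Q_4,\dots,Q_{2q}$. An element outside $Z(H)$ belongs to non-blank tuples only within its own
copy of~$C$. Thus, this candidate covers only triples covered in~$C$, and it does not cover $\{1,2,3\}$. By minimality, it is
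not successful, so $\rho(e^1_i,e^2_j,e^3_k)$ fails.

It remains to make embeddings preserve the negation of~$\rho$. Put $s=9\lh(\vc y)+3\lh(\vc x)$ and $H^+=H[s,\omega]$, and let
$F(H)$ be the set of values for~$\vc y$ from the domain of~$J$ in $M(H^+)$. The support of a tuple consists of the vertices
of~$H$ that index its entries, either directly, or as members of bases of petals; its size is at most $3s\lh(\vc y)$.

Let $H\sset H'$ and $\vc y_1,\vc y_2,\vc y_3\in F(H)$, and assume that $\vc x$ witnesses $\rho(\vc y_1,\vc y_2,\vc y_3)$ in
$M(H'^+)$. Let $\vc u\in H^+$ list the vertices indexing the entries of the $\vc y_\nu$, and $\vc v\in H'^+$ those indexing the
entries of~$\vc x$. Together, there are at most~$s$ of them. By Corollary~\ref{cor:copy}~(iii), the subframe on
$\vc u\cup\vc v$ embeds in~$H^+$ over~$\vc u$. The induced embedding fixes the $\vc y_\nu$ and the parameters, and sends $\vc x$ to a
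witness in $M(H^+)$. Thus $F$ is a frame functor.
\end{proof}

\begin{Lem}\label{lem:decode}
For every frame functor~$F$, there is a translation with parameters, written using $\rho$ without equality, by which every
nonempty directed graph $\p{\Omega,\Gamma}$ is interpreted in some $\p{F(H),\rho}$.
\end{Lem}
\begin{proof}
Let $D$ be the width of~$F$.

\emph{Reading sets of pairs.}
For a frame $H=\p{V,E}$, elements $u,u'\in F(H)$, and $G\sset V^2$, extend $H$ by a new vertex~$k$ and the triples
$G\times\{k\}$, and let $g(u,u';G)$ be the truth value of $\rho(u,u',e^3_k)$. Put $W=\supp(u)\cup\supp(u')$. Then $g(u,u';G)$
depends only on $G\cap W^2$, and for any embedding $f$ of $H{\restriction}W$ in a frame,
\begin{equation}\label{eq:inv}
g(f(u),f(u');G')=g(u,u';f^{-1}G').
\end{equation}
A pair of vertices is \emph{essential} for $\p{u,u'}$ if adding it to some $G$ changes $g(u,u';G)$. Essential pairs lie
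in~$W^2$. If $g(u,u';G)\ne g(u,u';G')$, then the symmetric difference $G\mathbin\triangle G'$ contains an essential pair.

A vertex $k$ of~$H$ is a \emph{probe} for~$G$ if it does not occur in~$G$, and the triples of~$E$ in which it occurs are exactly
$G\times\{k\}$. For a probe $k\notin W$, the truth value of $\rho(u,u',e^3_k)$ is $g(u,u';G)$. Since $|W|\le2D$, if there are
$4D+1$ probes for~$G$, then $g(\cdot,\cdot;G)$ is definable on all of $F(H)$ by taking the majority.

\emph{A maximal configuration.}
A \emph{configuration} consists of a frame $H_0=\p{V_0,E_0}$, distinct vertices $i_0,\dots,i_r$, distinct vertices
$j_0,\dots,j_{r'}$, and elements $u,u',w'_1,\dots,w'_r,w_1,\dots,w_{r'}\in F(H_0)$, such that:
\begin{itemize}
\item[(a)] $\p{i_0,j_0}$ is essential for $\p{u,u'}$.
\item[(b)] For $1\le t\le r$, some pair $\p{i_t,k_t}$ is essential for $\p{u,w'_t}$. For $1\le t\le r'$, some pair
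$\p{k'_t,j_t}$ is essential for $\p{w_t,u'}$.
\item[(c)] None of $i_0,\dots,i_r$ lies in the support of any of $u',w'_1,\dots,w'_r$. None of $j_0,\dots,j_{r'}$ lies in the
support of any of $u,w_1,\dots,w_{r'}$.
\end{itemize}
There is a configuration with $r=r'=0$, $u=e^1_{i_0}$, and $u'=e^2_{j_0}$. In any configuration, $i_t\in\supp(u)$ and
$j_t\in\supp(u')$ for all~$t$. Hence the two lists of vertices are disjoint, and $r,r'<D$. Fix a configuration with $r+r'$
maximal. Let $G_0$ witness~(a), and let $G_t,G'_t\sset V_0^2$ ($t\ge1$) witness the two parts of~(b).

\emph{The frame.}
Put $n=15D$. For each $t$ and $l,m<n$, add to $V_0$ the sets of new vertices
\[I_{t,l}=\{\p{i_t,l,\alpha}:\alpha\in\Omega\},\qquad J_{t,m}=\{\p{j_t,m,\beta}:\beta\in\Omega\}.\]
Let $V_1$ be the resulting set, $\pi\colon V_1\to V_0$ the projection (the identity on~$V_0$), and
$H_1=\p{V_1,\pi^{-1}E_0}$. Every section of~$\pi$ is an embedding $H_0\to H_1$. Let $u[l,\alpha]$ be the image of~$u$ under the
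section that replaces each $i_t$ with $\p{i_t,l,\alpha}$, and $u'[m,\beta]$ the image of~$u'$ under the section that replaces
each $j_t$ with $\p{j_t,m,\beta}$. By~(c), the first section fixes all the $w'_t$, the second fixes all the~$w_t$, and the
section making both replacements maps $\p{u,u'}$ to $\p{u[l,\alpha],u'[m,\beta]}$.

For $G\sset V_0^2$ and $Y\sset V_1^2$, let $\Delta(v,v';G,Y)$ denote
\[g(v,v';\pi^{-1}G)\ne g(v,v';(\pi^{-1}G)\mathbin\triangle Y).\]
It implies that $Y$ contains a pair essential for $\p{v,v'}$. For each of the three relations
$P\in\{\Omega^2,\id,\Gamma\}$ on~$\Omega$, put
\[P_{l,m}=\{\p{\p{i_0,l,\alpha},\p{j_0,m,\beta}}:\p{\alpha,\beta}\in P\},\qquad
R^P_{l,m}(v,v')\iff\Delta(v,v';G_0,P_{l,m}).\]
Fix $o\in\Omega$. We define sets $U_l$ and $U'_m$ by
\begin{align*}
v\in U_l&\iff\bigwedge_{1\le t\le r}\Delta(v,w'_t;G_t,I_{t,l}\times\pi^{-1}(k_t))
  \land\bigwedge_{m<n}R^{\Omega^2}_{l,m}(v,u'[m,o]),\\
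v'\in U'_m&\iff\bigwedge_{1\le t\le r'}\Delta(w_t,v';G'_t,\pi^{-1}(k'_t)\times J_{t,m})
  \land\bigwedge_{l<n}R^{\Omega^2}_{l,m}(u[l,o],v').
\end{align*}
Let $H$ be obtained from $H_1$ by adding $4D+1$ new probes for each occurrence of~$g$ in the definitions of the
$R^P_{l,m}$, and of the other conjuncts above. Then $R^P_{l,m}$, $U_l$, and $U'_m$, considered on all of $F(H)$, are defined with
parameters by formulas independent of $\p{\Omega,\Gamma}$. By~\eqref{eq:inv},
\begin{equation}\label{eq:intended}
u[l,\alpha]\in U_l,\qquad u'[m,\beta]\in U'_m,\qquad R^P_{l,m}(u[l,\alpha],u'[m,\beta])\iff\p{\alpha,\beta}\in P.
\end{equation}

For $v\in U_l$, choose $\mu_l(v)\in\Omega$ so that a pair with first entry $\p{i_0,l,\mu_l(v)}$ is essential for
$\p{v,u'[0,o]}$. For $v'\in U'_m$, choose $\mu'_m(v')$ so that a pair with second entry $\p{j_0,m,\mu'_m(v')}$ is essential
for $\p{u[0,o],v'}$. Considering supports, $\mu_l(u[l,\alpha])=\alpha$ and $\mu'_m(u'[m,\beta])=\beta$.

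Let \emph{row}~$l$ be the set $\bigcup_tI_{t,l}$. Let \emph{column}~$m$ consist of $\bigcup_tJ_{t,m}$ and the probes added for the
relations $R^P_{l,m}$, for all $P$ and~$l$. The rows are pairwise disjoint, and so are the columns.

\begin{Cl}\label{cl:sound}
Let $v\in U_l$ and $v'\in U'_m$, where $\supp(v)$ avoids column~$m$, and $\supp(v')$ avoids row~$l$. If $R^P_{l,m}(v,v')$, then
$\p{\mu_l(v),\mu'_m(v')}\in P$. The converse holds if $v'=u'[m,\beta]$.
\end{Cl}
\begin{proof}
Let $\p{i,j}\in I_{0,l}\times J_{0,m}$ be essential for $\p{v,v'}$. By the definition of~$U_l$, for each $t\ge1$, some vertex of
$I_{t,l}$ is the first entry of a pair essential for $\p{v,w'_t}$. Symmetrically, some vertex of $J_{t,m}$ is the second entry of
a pair essential for $\p{w_t,v'}$. These vertices, with $i,j$ and the elements $v,v',w'_t,w_t$, form a configuration in~$H$ with
the same $r,r'$. Indeed, (c) holds by the assumption on supports, as the $w_t$ and $w'_t$ are supported in~$V_0$.

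If $i\ne\p{i_0,l,\mu_l(v)}$, we can enlarge this configuration by the latter vertex and the element $u'[0,o]$, whose support
avoids all rows. This contradicts maximality. Symmetrically, $j=\p{j_0,m,\mu'_m(v')}$. Thus $I_{0,l}\times J_{0,m}$ contains at
most one essential pair, the one given by $\mu_l(v)$ and $\mu'_m(v')$. This proves the first assertion.

For the converse, exchange $\p{j_t,m,o}$ with $\p{j_t,m,\beta}$ for all~$t$. This permutation commutes with~$\pi$, and preserves all
sets for which we added probes outside column~$m$. Hence it is an automorphism of the frame obtained from~$H$ by removing the
probes in column~$m$. It fixes~$v$, maps $u'[m,o]$ to $u'[m,\beta]$, and preserves $\pi^{-1}G_0$ and $(\Omega^2)_{l,m}$. Since
$v\in U_l$, we get $R^{\Omega^2}_{l,m}(v,u'[m,\beta])$ by~\eqref{eq:inv}. If $\p{\mu_l(v),\beta}\in P$, then $P_{l,m}$ differs from
$(\Omega^2)_{l,m}$ only in inessential pairs, hence $R^P_{l,m}(v,u'[m,\beta])$.
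\end{proof}

\emph{The interpretation.}
Let $\vc v,\vc x$ range over $\prod_{l<n}U_l$, and $\vc v'$ over $\prod_{m<n}U'_m$. Call $\p{l,m}$ \emph{bad} for $\vc v,\vc v'$ if
$v_l,v'_m$ violate the assumption on supports in Claim~\ref{cl:sound}. There are at most $2Dn$ bad pairs.

The domain of our interpretation consists of those $\vc v$ for which there is $\vc v'$ such that $R^\id_{l,m}(v_l,v'_m)$ for all
$l,m$. Some $m$ then occurs in at most $2D$ bad pairs. By the claim, $\mu_l(v_l)$ has the same value for all but $2D$
indices~$l$; we denote it $\mu(\vc v)$. By~\eqref{eq:intended}, $\mu$ maps the domain onto~$\Omega$.

Write $\vc v\sim_P\vc v'$ if $R^P_{l,m}(v_l,v'_m)$ fails for at most $3Dn$ pairs $\p{l,m}$. For $\vc v$ in the domain, the claim has
two consequences.
\begin{itemize}
\item If $\p{\mu(\vc v),\beta}\in P$, then $\vc v\sim_P\p{u'[m,\beta]:m<n}$. Indeed, a failure requires $\mu_l(v_l)\ne\mu(\vc v)$
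(at most $2Dn$ pairs), or that $\supp(v_l)$ meets column~$m$ (at most $Dn$ pairs).
\item If $\vc v\sim_P\vc v'$, then $\p{\mu(\vc v),\mu'_m(v'_m)}\in P$ for all but $7D$ indices~$m$. Indeed, for an exceptional~$m$, each
of the $n$ pairs $\p{l,m}$ is bad, or is a failure, or has $\mu_l(v_l)\ne\mu(\vc v)$. There are at most $7Dn$ such pairs.
\end{itemize}
Since $n>14D$, it follows that for all $\vc v,\vc x$ in the domain,
\[\p{\mu(\vc v),\mu(\vc x)}\in P\iff\exists\vc v'\,(\vc v\sim_P\vc v'\land\vc x\sim_\id\vc v').\]
We use this formula with $P=\id$ to interpret equality, and with $P=\Gamma$ to interpret the edges.
\end{proof}

\begin{Thm}\label{thm:main}
Let $T$ be a theory in a countable language that is interpretable in a consistent existential theory. Then at least one of the
following holds.
\begin{enumerate}
\item $T$ has a stable completion.
\item There is a translation with parameters by which every nonempty directed graph is interpreted in some model of~$T$.
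\end{enumerate}
\end{Thm}
\begin{proof}
Assume (ii) fails, and enumerate all formulas with partitioned variables as $\varphi_0,\varphi_1,\dots$. We construct theories
$T=T_0\sset T_1\sset\cdots$ in the same language, each interpretable in a consistent existential theory.

By Theorem~\ref{thm:qf}~(i), $T_n$ has a one-piece parameter-free interpretation~$J$ in a consistent quantifier-free theory~$S$ such
that the domain of $J$ and $\varphi_n^J$ are open. If $\varphi_n$ had the order property in $M^J$ for some $M\vDash S$, then
Lemmas \ref{lem:functor} and~\ref{lem:decode} would give~(ii). Here we use that the translation from Lemma~\ref{lem:decode} does not
involve equality, so that it passes to the quotient by~$=^J$. Thus, by compactness, there is $k$ such that $S$ proves the
$J$-translation of ``$\varphi_n$ has no ladder of length~$k$''. Let $T_{n+1}$ be $T_n$ together with this sentence; it is
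interpreted in~$S$ by~$J$.

The union of the $T_n$ is consistent, and all its completions are stable.
\end{proof}

\begin{Cor}\label{cor:main}
Let $T$ be a theory in a finite language that is interpretable in a consistent existential theory.
\begin{enumerate}
\item If $T$ has no stable completion, it weakly interprets every consistent finitely axiomatized theory, and all its subtheories
in the same language are undecidable.
\item If $T$ is complete, it is stable.
\end{enumerate}
\end{Cor}
\begin{proof}
Every structure in a finite language is interpretable in a directed graph. If $T$ has no stable completion, and $U$ is consistent
and finitely axiomatized, then $T$ is therefore consistent with a sentence saying that a certain translation yields a model of~$U$
for some parameters. This gives a weak interpretation.

Take $U=\sQ$. If $T'\sset T$ were decidable, then the sentences that $T'$-provably hold in all models of~$\sQ$ obtained by this
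translation would form a consistent decidable extension of~$\sQ$, contradicting~\cite{tmr}. If $T$ were complete, it would contain
the sentence above, which has no finite model. But $T$ is locally finitely satisfiable.
\end{proof}

Part~(ii) holds for arbitrary languages by passing to reducts. Since the random graph is unstable, we have settled
Question~\ref{q:rg}:
\begin{Cor}
No consistent existential theory interprets the theory of the random graph.\qed
\end{Cor}

\section{Comparison with the infinite set}\label{sec:inf}

For the remaining results, we need to control interpreted equivalence relations. The following is a variant of
\cite[Proposition~A.9]{jer}. It applies to partial equivalence relations too, by collecting the unused tuples in one more class.

\begin{Lem}\label{lem:code}
Let $S$ be a quantifier-free $L$-theory which proves that an open formula $E(\vc x,\vc y)$ defines an equivalence relation. There are
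a number $N\ge1$ and finitely many terms $t_i$ and open formulas~$\alpha_i$ such that, writing
$\kappa(\vc x)=\{t_i(\vc x):\alpha_i(\vc x)\}$, $S$ proves:
\begin{enumerate}
\item $E(\vc x,\vc y)$ implies $\kappa(\vc x)=\kappa(\vc y)$.
\item Among any $N+1$ tuples with the same value of~$\kappa$, two are $E$-equivalent.
\end{enumerate}
\end{Lem}
\begin{proof}
We use Fact~\ref{f:ec}. By weak elimination of imaginaries, each tuple in a model of $\EC_L+S$ satisfies a formula $\gamma(\vc x)$ of
the form ``$\beta(\cdot,\vc x)$ has at most $m$ elements, and $\vc x/E=h(\vc b)$ for a tuple $\vc b$ of these elements''. Here,
$\beta(u,\vc x)$ is $E$-invariant in~$\vc x$, and $h$ is a partial function definable without parameters. By compactness, finitely many
such formulas $\gamma_j$ suffice. Let $\kappa(\vc x)$ be the set $\beta_j(\cdot,\vc x)$ for the least~$j$ such that $\gamma_j(\vc x)$.
Then (i) holds, and so does~(ii), as the class of $\vc x$ is the value of some $h_j$ at a tuple from~$\kappa(\vc x)$.

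The set $\kappa(\vc x)$ is algebraic over~$\vc x$, hence it consists of values of terms in~$\vc x$. By compactness and quantifier
elimination, it has the required form. Now (i) and~(ii) are universal sentences provable in $\EC_L+S$, and every model of~$S$ embeds
in a model of this theory.
\end{proof}

\begin{Thm}\label{thm:inf}
Let $T$ be a theory in a finite language that is quasi-finitely axiomatized, or complete and $\omega$-categorical. The following are
equivalent.
\begin{enumerate}
\item $T$ is interpretable in a consistent existential theory.
\item $T$ is interpretable in $\REP$.
\item $T$ is interpretable in $\INF$.
\end{enumerate}
\end{Thm}
\begin{proof}
Only (i)${}\to{}$(iii) needs a proof. Assume first that $T$ is axiomatized by a sentence~$\tau$ and finitely many infinity schemes.
By Theorem~\ref{thm:qf}, there is a one-piece parameter-free interpretation $J$ of $T$ in a consistent quantifier-free theory~$S$ such
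that $E^J$ is open for each formula~$E$ giving one of the schemes. For each~$E$, apply Lemma~\ref{lem:code} to the relation
``$\vc z=\vc z'$ and $E^J(\vc x,\vc y,\vc z)$'' between $\p{\vc x,\vc z}$ and $\p{\vc y,\vc z'}$, and put
\[\chi(u,\vc z)=\exists\vc x\,\bigl(E^J(\vc x,\vc x,\vc z)\land u\in\kappa(\vc x,\vc z)\bigr).\]
Wherever $E^J(\cdot,\cdot,\vc z)$ is a partial equivalence relation and the conclusions of the lemma hold, it has infinitely many classes
iff $\chi(\cdot,\vc z)$ is infinite.

Let $L_0$ be a finite language containing a constant, and the symbols used in $J$ and in the formulas~$\chi$. Choose $s$ and then~$n$ so
that Corollary~\ref{cor:copy}~(ii), for~$L_0$, applies to all the~$\chi$. The theory $S$ proves
\[\forall\vc z\,\bigl(\exists\vc x\,E^J(\vc x,\vc x,\vc z)\to\exists^{>n}u\,\chi(u,\vc z)\bigr).\]
Take a finite set $S_0$ of axioms of $S$ that proves these sentences, the conclusions of the lemma, and that $J$ defines a model
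of~$\tau$ in which each $E(\cdot,\cdot,\vc z)$ is a partial equivalence relation. Let $M$ be a finite model of~$S_0$, and
$M'=M[s,\omega]$, with new tuples blank for symbols outside~$L_0$. Then $M'\vDash S_0$, and each set $\chi(\cdot,\vc z)$ in~$M'$ with more
than $n$ elements is infinite. Hence $M'^J\vDash T$. Since $M$ is finite, $M'$ is interpretable without parameters in the pure set of
labels, using pieces of dimension $0$ and~$1$. As $\INF$ is complete, we obtain~(iii).

Now let $T$ be complete and $\omega$-categorical. It is stable by Corollary~\ref{cor:main}. By Fact~\ref{f:cat}~(ii) and the previous case,
it suffices to prove that it is $\omega$-stable. If not, take the graph from Fact~\ref{f:cat}~(i). By $\omega$-categoricity, the type of
its parameters is isolated, and the number of common neighbours is bounded by some~$k$. Thus $T$ interprets the theory of graphs with
all degrees infinite in which distinct vertices have at most $k$ common neighbours. This theory is quasi-finitely axiomatized. By the
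previous case, it has a model interpretable without parameters in the pure set~$\omega$.

For each vertex $x$ of this model, there is a least finite set $s(x)\sset\omega$ such that all permutations fixing $s(x)$ pointwise
fix~$x$. These sets have bounded size, and each belongs to finitely many vertices. Choose $x$ with $|s(x)|$ maximal, and a neighbour $y$
with $s(y)\nsubseteq s(x)$. Then also $s(x)\nsubseteq s(y)$. Moving $s(x)\bez s(y)$ and $s(y)\bez s(x)$ independently to disjoint
locations yields an infinite complete bipartite subgraph, a contradiction.
\end{proof}

\begin{Rem}\label{rem:perm}
The theorem does not extend to all complete theories. The theory of a permutation with infinitely many cycles of each finite length is
complete, and not $\omega$-categorical, hence not interpretable in~$\INF$. It is interpretable in~$\REP$. Take a recursive
permutation~$f$ of this kind, and let $x\to y$ mean $\underline f(x)=y\land\underline{f^{-1}}(y)=x$. This is provably a partial injection.
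On two copies of the universe, send $\p{x,+}$ to $\p{y,+}$, and $\p{y,-}$ to $\p{x,-}$, whenever $x\to y$. On all other elements, switch the
sign. The result is a permutation with the required cycles.
\end{Rem}

\section{Combinatory logic}

We turn to Question~\ref{q:top}. \emph{Closed combinatory logic} $\CL$ is the quantifier-free theory with constants
$\mathsf k,\mathsf s$ and a binary application, written as juxtaposition associating to the left. Its axioms are
\[\mathsf k\ne\mathsf s,\qquad\mathsf k\,t\,u=t,\qquad\mathsf s\,t\,u\,v=t\,v\,(u\,v)\]
for all closed terms $t,u,v$.

We use the following standard facts; see e.g.~\cite{hs}. The theory is consistent, and it proves all weak conversions between closed
terms. There are terms for tuples and projections. There are numerals $\code n$ on which each partial recursive function is represented
by a closed term, computable from its index. The fixed point theorem gives a closed term $\mathsf e$ such that
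$\CL\vdash\mathsf e\,\code{\#t}=t$ for each closed term~$t$, where $\#t$ is its G\"odel number. It follows that distinct numerals are
provably distinct, and that $\CL$ interprets~$\REP$.

\begin{Thm}\label{thm:cl}
$\REP$ does not interpret $\CL$. Thus, $\CL$ lies strictly between $\REP$ and $\sR$ under interpretability.
\end{Thm}
\begin{proof}
The theory $\sR$ interprets $\CL$ by~\cite{vis}, and the converse fails by~\cite{jer}. Assume for contradiction that $\REP$
interprets~$\CL$. By Theorem~\ref{thm:qf}, there is a one-piece quantifier-free interpretation~$J$. Let $\kappa$ and $N$ be given by
Lemma~\ref{lem:code} for~$=^J$.

For each \emph{stage} $s\in\omega$, let $M_s$ be the structure on $\omega$ with the standard numerals, in which $\underline F(\vc n)$ is
$F(\vc n)$ if a fixed algorithm for~$F$ halts on $\vc n$ within $s$ steps, and $0$ otherwise. Each theorem of~$\REP$ holds in $M_s$ for almost
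all~$s$. For a closed term $t$ of~$\CL$, let $[t]_s$ be the tuple obtained by evaluating~$t$ in~$M_s$ using the terms of~$J$ (with a default
if no case applies), and put $\kappa_s(t)=\kappa^{M_s}([t]_s)$. This is computable from $s$ and~$t$, and we have:
\begin{itemize}
\item[(a)] If $\CL\vdash t=u$, then $\kappa_s(t)=\kappa_s(u)$ for almost all~$s$.
\item[(b)] If $\CL$ proves that $t_0,\dots,t_N$ are pairwise distinct, then for almost all~$s$, the $\kappa_s(t_i)$ are not all equal.
\end{itemize}
A \emph{query} is an evaluation of one function symbol in~$M_s$. We need a familiar bound on mind changes (cf.~\cite{gm}).

\begin{Cl}\label{cl:changes}
If a deterministic procedure with a fixed input makes at most $k$ adaptive queries, its output changes fewer than $2^k$ times as $s$
increases.
\end{Cl}
\begin{proof}
Record for each query whether the computation has halted by stage~$s$, and pad the record with zeros to length~$k$. If the runs at stages $s$
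and $s+1$ differ in a recorded bit or in an answer, then at the first such place, the query is the same, and the bit changes from $0$ to~$1$.
Hence the record never decreases lexicographically, and it increases whenever the output changes.
\end{proof}

Let $q$ bound the number of queries needed to evaluate $\kappa$, or one symbol of~$\CL$ under~$J$. Say that $n$ has \emph{level}~$\ell$ if
$2^\ell\le n<2^{\ell+1}$. Using terms representing $2x$ and $2x+1$, each $n\ge1$ has a name $n^*$ such that $\CL\vdash n^*=\code n$, whose size
is linear in the level of~$n$. Thus, there is an integer $a$ such that for $n$ of level $\ell\ge1$, $[n^*]_s$ changes fewer than $2^{a\ell}$
times. Put
\[r=a+2,\qquad h=2^{(r+1)q}.\]

We will enumerate the graph of a partial recursive function $G$ of $r$ variables. By the recursion theorem, we may use in the construction a
closed term $\mathsf g$ such that $G(\vc n)=\#t$ implies $\CL\vdash\mathsf g\,n_1^*\dots n_r^*=t$. We call the terms
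$\mathsf g\,n_1^*\dots n_r^*$ \emph{cells}. By defining $G(\vc n)$, we may once \emph{assign} any closed term to a cell, which makes the two
provably equal. Cells with $n_1=1$ are \emph{auxiliary}. A cell has level $\ell\ge1$ if all the $n_i$ have level~$\ell$.

A \emph{tournament} at level~$\ell$ uses $2N2^h$ fresh cells of that level as \emph{players}. They are divided into teams, and each team into
$2N$ groups. Each team owns a nonempty set $\Lambda\sset\{0,\dots,2^h-1\}$, and these sets are pairwise disjoint. We maintain the following
invariant. All players of a group are provably equal to a tuple $\p{y_\lambda:\lambda<2^h}$. For $\lambda\in\Lambda$, $y_\lambda$ is a numeral,
which differs between the groups of the team. For $\lambda\notin\Lambda$, $y_\lambda$ is an unassigned auxiliary cell that occurs nowhere else in
the current tuples. We start with $2^h$ teams, each owning one index, and with one player in each group. The invariant is established by
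assigning suitable tuples to the players.

In each round, we wait for a stage~$s$, later than all stages considered so far, at which $\kappa_s$ is constant on each group, and no $N+1$
groups in one team have the same value. Such a stage exists by (a) and~(b), as the groups of a team are provably distinct. If only one team is
left, the tournament ends. Otherwise, we pair off the teams. For each pair, we match the groups of one team with those of the other so that
matched groups have \emph{different} values of~$\kappa_s$. This is possible by Hall's theorem, as each group has at least $N$ admissible partners
among~$2N$.

We then merge the paired teams, and the matched groups. If the tuples of two matched groups are $\vc y$ and~$\vc y'$, and the first team
owns~$\Lambda$, we assign $y_\lambda$ to the cell $y'_\lambda$ for $\lambda\in\Lambda$, and $y'_\lambda$ to the cell $y_\lambda$ for
$\lambda\notin\Lambda$. The merged team owns the union of the two sets of indices. This preserves the invariant.

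When the wait following $j$ merges is over, each group contains a player whose value of~$\kappa_s$ has changed at least $j$ times during the
tournament. Indeed, the common value of a merged group differs from the previous value of one of its halves. So, by the end, the value of some
player $\mathsf g\,n_1^*\dots n_r^*$ has changed $h$ times. This value is computed from $[\mathsf g]_s,[n_1^*]_s,\dots,[n_r^*]_s$ using at most
$(r+1)q$ queries. By Claim~\ref{cl:changes}, one of these inputs has changed during the tournament.

For $\ell=1,2,\dots$ in turn, run $\lfloor2^{r\ell}/(2N2^h)\rfloor$ tournaments at level~$\ell$, one after another. They occupy disjoint intervals of
stages. If $b$ is the total number of changes of $[\mathsf g]_s$, which is finite by Claim~\ref{cl:changes}, we obtain
\[\Bigl\lfloor\frac{2^{(a+2)\ell}}{2N2^h}\Bigr\rfloor\le b+2^\ell2^{a\ell}.\]
This is false for large~$\ell$.
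\end{proof}

\section{Conclusion}

Quantifiers add nothing to interpretations of finite languages in quantifier-free theories. This fact allowed us to use models that are far from
existentially closed, and thereby to go beyond $\exists\forall$ theories. For theories interpretable in consistent existential theories, the
absence of a stable completion implies hereditary undecidability. The random graph shows that this fails for theories interpretable in~$\sR$.

We have characterized the complete theories interpretable in existential theories only in the $\omega$-categorical and quasi-finitely axiomatized
cases. Remark~\ref{rem:perm} shows that there are others, and we do not know how far Corollary~\ref{cor:main}~(ii) can be strengthened.
\begin{Que}
If a complete theory in a finite language is interpretable in a consistent existential theory, must it be superstable of finite rank?
\end{Que}

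\end{document}
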